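\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\NNeg}{\mathrm{NNeg}}
\newcommand{\NDes}{\mathrm{NDes}}
\newcommand{\ndes}{\mathrm{ndes}}
\newcommand{\nmajor}{\mathrm{nmajor}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\inv}{\overline{\mathit{invar}(r,n)}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Descent bases via Euclidean length]{Descent bases for the semigroup algebra of the cube via Euclidean length}
\author{Claude}
\date{Autonomous unpublished manuscript}

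\begin{abstract}
Braun and Olsen showed that certain quotients of the semigroup algebra of the unit cube have bases, indexed by $\Z_r\wr S_n$, that record the negative descent number and the negative major index.
We give a short, self-contained proof for all $r\geq 1$.
After a shift of exponent vectors, the theorem follows from expanding one squared Euclidean length.
The proof needs neither Gr\"obner bases nor the Cohen--Macaulay property, and it works over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix positive integers $n$ and $r$, and write $[n]:=\{1,\ldots,n\}$.
For a permutation $\sigma\in S_n$ and $0\leq k\leq n$, put $\sigma[k]:=\{\sigma(1),\ldots,\sigma(k)\}$.
The descent set of $\sigma$ is $\Des(\sigma):=\{k\in[n-1]:\sigma(k)>\sigma(k+1)\}$.

\subsection{The semigroup algebra of the cube}

The semigroup algebra of $[0,1]^n$ is the subalgebra $R_n$ of $\C[t,x_1,\ldots,x_n]$ generated by the elements
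\[
z_A:=t\prod_{i\in A}x_i \qquad (A\subseteq[n]).
\]
Its monomials are the $t^d\x^a$ with $0\leq a_i\leq d$ for all $i$.
Each of them is uniquely a \emph{chain product} $z_{L_1}\cdots z_{L_d}$ with $L_1\supseteq\cdots\supseteq L_d$, namely the one with $L_h=\{i:a_i\geq h\}$.

Let $T_n$ be the polynomial ring with the $z_A$ as independent variables, and let $I_n$ be its ideal generated by all $z_Az_B-z_{A\cap B}z_{A\cup B}$.
We recall why $R_n\cong T_n/I_n$ \cite{Hibi}.
Replacing incomparable sets $A,B$ by $A\cap B,A\cup B$ increases the sum of the squared cardinalities.
Hence chain products span $T_n/I_n$, and their images in $R_n$ are distinct monomials.

\subsection{Euler-Mahonian identities}

Give $z_A$ the bidegree $(1,|A|)$.
The Hilbert series of $R_n$ is then the left side of the following identity, in which $[d+1]_q:=1+q+\cdots+q^d$.
The statistics on the right are defined in Section~\ref{sec:stats}; for $r=1$ they are the descent number and the major index.

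\begin{theorem}[Carlitz \cite{Carlitz} for $r=1$; Bagno \cite{Bagno} for $r\geq2$]\label{thm:identity}
\[
\sum_{d\geq0}[d+1]_q^n\,t^d=\frac{\sum_{w\in\Z_r\wr S_n}t^{\ndes(w)}q^{\nmajor(w)}}{(1-t)\prod_{k=1}^n(1-t^rq^{rk})}.
\]
\end{theorem}

Braun and Olsen realized the numerator as the Hilbert series of a quotient of $R_n$.
The ideal and the monomials in their theorem are defined in Section~\ref{sec:quotients}.

\begin{theorem}[Braun--Olsen {\cite[Theorems 1.4 and 4.1]{BO}}; see Theorem~\ref{thm:basis}]\label{thm:intro}
The monomials $b^r_{(\sigma,X)}$ descend to a basis of $R_n/\inv$.
The pairs $(\sigma,X)$ are in bijection with the elements $w\in\Z_r\wr S_n$, and $b^r_{(\sigma,X)}$ has bidegree $(\ndes(w),\nmajor(w))$.
\end{theorem}

\subsection{Our contributions}

We give a short proof of Theorem~\ref{thm:intro}.
The proof in \cite{BO} finds the dimension of the quotient using Hochster's theorem, and then produces seven families of leading terms, the last four or five of which call for straightening relations and $S$-polynomials.
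For $r=1$, Szendr\H{o}i \cite{Szendroi} has since studied the quotient as the \emph{projective coinvariant algebra}; he takes the basis from \cite{BO}.

The closest earlier arguments concern the descent basis of the ordinary coinvariant algebra, which goes back to Steinberg \cite{Steinberg}, Garsia \cite{Garsia}, and Garsia and Stanton \cite{GS}.
The simplest proof known to us in that setting is the straightening argument of Allen \cite{Allen}, reformulated by Adin, Brenti, and Roichman \cite[Section 3]{ABR} and used again recently in \cite{KSV}.
Wreath product versions appear in \cite{BB} for the flag statistics, and in \cite{Kroes} for Stanley--Reisner rings.
We borrow the outline of that argument: factor each monomial, replace some factors by invariants, and prove triangularity.
The factorization is the classical one from the theory of $P$-partitions \cite[Section 3.15]{EC1}; see \cite{BeckBraun} for its form on the cube.

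The simplification lies in the proof of triangularity.
In \cite{ABR}, monomials are compared by dominance of their sorted exponents, with ties broken by inversion number.
One lemma finds the largest term in a product with one elementary symmetric polynomial, treating ties separately.
A second shows that passing to this term preserves the order, and the two are then iterated.
We replace all of this with one number, the length of the vector
\[
(na_1-1,\ na_2-2,\ \ldots,\ na_n-n)
\]
attached to $t^d\x^a$.
Expanding its square, in \eqref{eq:square} below, handles all factors and all $r$ at once, with no cases and no iteration.

Both ingredients of this device have precedents.
Weights are ordered first by length, and then by Bruhat order, in the work of Samokhin and van der Kallen on Steinberg's basis \cite{SvdK}.
Breaking ties by a generic shift is standard for half-open decompositions of cones \cite{KV}.
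We have not seen the length of a shifted exponent vector used to prove a descent basis theorem.

\section{Colored permutations and descent sets}\label{sec:stats}

We follow the conventions of \cite{BO}.
An element of $\Z_r\wr S_n$ is a word $w=[\pi(1)^{c_1}\ \cdots\ \pi(n)^{c_n}]$ with $\pi\in S_n$ and colors $c_i\in\{0,\ldots,r-1\}$.
Its inverse has the letter $i$ in position $\pi(i)$, with color $-c_i \bmod r$.
Colored letters are ordered by declaring $i^c<j^{c'}$ when $c>c'$, or when $c=c'$ and $i<j$.

\begin{definition}
Let $\Des_A(w)$ be the descent set of the word $w$ for this order, and let $\NNeg(w)$ be the multiset containing each $i\in[n]$ exactly $c_i$ times.
Form the multiset union
\[
\NDes(w):=\Des_A(w)\uplus\NNeg(w^{-1}).
\]
Its cardinality is $\ndes(w)$, and the sum of its elements is $\nmajor(w)$.
\end{definition}

From now on, $X$ denotes a multiset on $[n]$ with all multiplicities less than $r$.

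\begin{remark}\label{rem:bijection}
Given $w$, put $X:=\NNeg(w^{-1})$, and define $\sigma\in S_n$ by letting the $i$th letter of $w$ be its $\sigma(i)$th smallest.
The multiplicity of $j$ in $X$ is the negative, modulo $r$, of the color of the letter $j$ in $w$.
Thus $X$ specifies a coloring of the letters $1,\ldots,n$, and $\sigma$ specifies their arrangement.
So $w\mapsto(\sigma,X)$ is a bijection onto the set of all such pairs; it is the bijection of \cite[Remark 2.7]{BO}.
Since $\Des_A(w)=\Des(\sigma)$, we have $\NDes(w)=\Des(\sigma)\uplus X$.
\end{remark}

\section{Quotient algebras of $R_n$ and descent bases}\label{sec:quotients}

For $k\in[n]$, put
\[
\hat e_{r,k}:=\sum_{|A|=k}z_A^r .
\]
Let $\inv$ be the ideal of $R_n$ generated by $z_\emptyset=t$ and $\hat e_{r,1},\ldots,\hat e_{r,n}$.
If $J_{r,n}$ denotes its preimage in $T_n$, then $R_n/\inv\cong T_n/J_{r,n}$.

\begin{definition}[\cite{BO}]
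For a pair $(\sigma,X)$ as above, set
\[
b^r_{(\sigma,X)}:=\prod_{k\in\Des(\sigma)}z_{\sigma[k]}\cdot\prod_{k\in X}z_{\sigma[k]} .
\]
Here and below, products over multisets are taken with multiplicity.
\end{definition}

When $r=1$, the multiset $X$ is empty and we obtain the monomials called $\hat a_\sigma$ in \cite{BO}.
If $w$ corresponds to $(\sigma,X)$, then Remark~\ref{rem:bijection} gives
\[
b^r_{(\sigma,X)}=\prod_{k\in\NDes(w)}z_{\sigma[k]},
\]
which has bidegree $(\ndes(w),\nmajor(w))$.
This proves the second sentence of Theorem~\ref{thm:intro}.

\section{Descent bases via Euclidean length}\label{sec:proof}

The first sentence of Theorem~\ref{thm:intro} is part (2) of the next result.

\begin{theorem}\label{thm:basis}
Let $r\geq1$ and $n\geq 1$.
\begin{enumerate}
\item The products $t^{u}\,b^r_{(\sigma,X)}\prod_{k\in Y}\hat e_{r,k}$, over all pairs $(\sigma,X)$, integers $u\geq0$, and finite multisets $Y$ on $[n]$, form a $\C$-basis of $R_n$.
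\item The monomials $b^r_{(\sigma,X)}$ descend to a $\C$-basis of $R_n/\inv\cong T_n/J_{r,n}$.
\end{enumerate}
\end{theorem}

For a monomial $m=t^d\x^a$, define $p(m)\in\Z^n$ by
\[
p(m)_i:=na_i-i .
\]
These coordinates are distinct modulo $n$.
Hence exactly one $\sigma\in S_n$ \emph{sorts} $p(m)$, in the sense that $p(m)_{\sigma(1)}>\cdots>p(m)_{\sigma(n)}$.

\begin{proposition}\label{prop:factor}
Each monomial $m$ of $R_n$ can be written as
\begin{equation}\label{eq:factor}
m=t^{u}\,b^r_{(\sigma,X)}\prod_{k\in Y}z_{\sigma[k]}^r
\end{equation}
for exactly one choice of $(\sigma,X,u,Y)$ as in Theorem~\ref{thm:basis}, and this $\sigma$ sorts $p(m)$.
\end{proposition}

\begin{proof}
Let $m=t^d\x^a$ and take any $\sigma\in S_n$.
Comparing exponents shows that $m=\prod_{k=0}^nz_{\sigma[k]}^{g_k}$ for a unique $g\in\Z^{n+1}$, namely
\[
g_0=d-a_{\sigma(1)}\geq0,\qquad g_k=a_{\sigma(k)}-a_{\sigma(k+1)}\quad(0<k<n),\qquad g_n=a_{\sigma(n)}\geq0 .
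\]
Let $\delta_k$ be $1$ if $k\in\Des(\sigma)$ and $0$ otherwise.
Then \eqref{eq:factor} says that $u=g_0$ and that, for each $k\in[n]$, the multiplicities of $k$ in $Y$ and in $X$ are the quotient and the remainder of $g_k-\delta_k$ on division by $r$.
So $(X,u,Y)$ exists if and only if $g_k\geq\delta_k$ for $0<k<n$, and it is then unique.
Finally,
\[
p(m)_{\sigma(k)}-p(m)_{\sigma(k+1)}=ng_k+\sigma(k+1)-\sigma(k)
\]
is positive exactly when $g_k\geq\delta_k$, because $0<|\sigma(k+1)-\sigma(k)|<n$.
Thus $(X,u,Y)$ exists if and only if $\sigma$ sorts $p(m)$.
\end{proof}

For $m$ as in \eqref{eq:factor}, put
\[
f_m:=t^{u}\,b^r_{(\sigma,X)}\prod_{k\in Y}\hat e_{r,k}.
\]
By Proposition~\ref{prop:factor}, the $f_m$ are the products in Theorem~\ref{thm:basis}(1), each listed once.
We will see that $m$ is the term of $f_m$ with the longest vector $p$.

\begin{example}
Let $n=3$, $r=2$, and $m=t^3x_2^3x_3$.
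The vector $p(m)=(-1,7,0)$ is sorted by $\sigma=231$, and $m=z_{\{2,3\}}\cdot z_{\{2\}}^2$ with $z_{\{2,3\}}=b^2_{(231,\emptyset)}$.
Therefore
\[
f_m=z_{\{2,3\}}\,\hat e_{2,1}=t^3x_2^3x_3+t^3x_2x_3^3+t^3x_1^2x_2x_3 .
\]
The values of $\|p\|^2$ on these three terms are $50$, $38$, and $26$.
Without the shift by $-i$, the first two terms would be tied.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
(1) Take $m$ as in \eqref{eq:factor}, with $Y=\{k_1,\ldots,k_s\}$.
Put $b:=b^r_{(\sigma,X)}$ and $v:=p(b)$.
Proposition~\ref{prop:factor}, applied to $b$, shows that $\sigma$ sorts $v$.
Now $f_m$ is the sum of the monomials
\[
m'=t^u\,b\,z_{A_1}^r\cdots z_{A_s}^r
\]
over all tuples $(A_1,\ldots,A_s)$ with $|A_i|=k_i$.
Writing $\one_A$ for the indicator vector of $A$, we have $p(m')=v+nr\sum_i\one_{A_i}$, and so
\begin{equation}\label{eq:square}
\|p(m')\|^2=\|v\|^2+2nr\sum_{i=1}^s\ \sum_{j\in A_i}v_j+n^2r^2\sum_{i,i'=1}^s|A_i\cap A_{i'}| .
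\end{equation}
Since $\sigma$ sorts $v$, the sum $\sum_{j\in A_i}v_j$ is largest for $A_i=\sigma[k_i]$ and for no other set of size $k_i$.
The sets $\sigma[k_i]$ are nested, so they also give every $|A_i\cap A_{i'}|$ its largest possible value, $\min(k_i,k_{i'})$.
Hence \eqref{eq:square} is maximized by exactly one tuple, and that tuple gives $m'=m$.
In other words,
\[
f_m=m+\bigl(\text{a sum of monomials $m'$ of the same $t$-degree with }\|p(m')\|<\|p(m)\|\bigr).
\]
List the finitely many monomials of a given $t$-degree in order of weakly increasing $\|p\|$.
The matrix expressing the $f_m$ in terms of them is unitriangular, so the $f_m$ form a basis of $R_n$.

(2) The $f_m$ with $(u,Y)\neq(0,\emptyset)$ lie in $\inv$.
They span it, because multiplying any $f_m$ by $t$ or by $\hat e_{r,k}$ produces one of them.
The remaining members of the basis, which are the $b^r_{(\sigma,X)}$, therefore descend to a basis of the quotient.
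\end{proof}

\section{Combinatorial identities}\label{sec:identities}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
The elements $t$ and $\hat e_{r,k}$ have bidegrees $(1,0)$ and $(r,rk)$.
Compute the Hilbert series of $R_n$ from the basis in Theorem~\ref{thm:basis}(1).
Summing over $u$ and $Y$ gives the denominator of the identity.
Summing over $(\sigma,X)$ gives the numerator, which by part (2) is the Hilbert series of $R_n/\inv$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:basis}(1) says that $t,\hat e_{r,1},\ldots,\hat e_{r,n}$ are algebraically independent, and that $R_n$ is a free module with basis $\{b^r_{(\sigma,X)}\}$ over the ring they generate.
In particular they form a regular sequence.
This fact is an input to the proof in \cite{BO} (see also the comment preceding \cite[Proposition 3.1]{Szendroi}), whereas here it is a consequence.
Since our transition matrices are unitriangular with integer entries, Theorem~\ref{thm:basis} holds with any commutative ring in place of $\C$.

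Although we did not need it, the Gr\"obner-theoretic conclusion of \cite[Section 4]{BO} can also be recovered without $S$-polynomials.
Declare $z_A>z_B$ if $|A|<|B|$, or if $|A|=|B|$ and the least element of the symmetric difference lies in $A$.
Give $T_n$ the resulting graded reverse lexicographic order.
To compare two monomials of equal degree, one lists the factors of each in increasing order and compares the first entries that differ.

\begin{proposition}
The monomials of $T_n$ outside the leading term ideal of $J_{r,n}$ are exactly the $b^r_{(\sigma,X)}$.
\end{proposition}

\begin{proof}
By Macaulay's theorem \cite[Chapter 5, \S3]{CLO}, the monomials outside the leading term ideal form a basis of $T_n/J_{r,n}$.
In view of Theorem~\ref{thm:basis}(2), it suffices to show that each such monomial $M$ is some $b^r_{(\sigma,X)}$.
We have $z_\emptyset\in J_{r,n}$, and $z_Az_B>z_{A\cap B}z_{A\cup B}$ for incomparable $A,B$.
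So $M$ is a chain product not involving $z_\emptyset$, and it has the form \eqref{eq:factor} in $T_n$ with $u=0$.

Suppose that $k\in Y$.
Put $S:=\sigma[k]$ and write $M=z_S^rM'$.
Let $t^d\x^a$ be the image of $M'$ in $R_n$, and put $L_h:=\{i:a_i\geq h\}$.
By Proposition~\ref{prop:factor}, $\sigma$ lists $[n]$ by weakly decreasing $a_i$, with ties in increasing order.
For $|A|=k$, let $M_A$ be the chain product with the same image as $z_A^rM'$.
Then $M_S=M$ and $\sum_{|A|=k}M_A\in J_{r,n}$.
We reach a contradiction by showing that $M_A<M$ for $A\neq S$.

Let $\ell:=\min\{a_i:i\in A\cup S\}$ and $L:=L_{\ell+1}$.
The $\ell$ smallest factors of both $M_A$ and $M$ are $z_{L_1},\ldots,z_{L_\ell}$, and the next ones are $z_{L\cup A}$ and $z_{L\cup S}$, respectively.
Both $L$ and $S$ are initial segments of $\sigma$, so they are nested.
If $S\subseteq L$, then $A\not\subseteq L$ by the choice of $\ell$, and $|L\cup A|>|L\cup S|$.
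Otherwise $S$ consists of $L$ and the $k-|L|$ smallest elements of $L_\ell\setminus L$.
Then $L\cup A$ either has more than $k$ elements, or is a $k$-set other than $S$ lying between $L$ and $L_\ell$.
In each case $z_{L\cup A}<z_{L\cup S}$, so $M_A<M$.
\end{proof}

\end{document}
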